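# Centralizers of Bethe subalgebras in twisted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov and Olshanski attached a commutative subalgebra $\mathsf B(Z)$ of a twisted Yangian to every symmetric or skew-symmetric matrix $Z$. They proved that it is maximal when $Z$ is skew-symmetric with simple spectrum. We prove that $\mathsf B(Z)$ is maximal commutative if and only if $Z$ has a cyclic vector. We also compute the whole centralizer of $\mathsf B(Z)$ for $Z$ of any Jordan type, apart from one family in $\mathfrak{so}_N$, and show that it equals the centralizer of the first transfer matrix alone. The results also hold for the Yangian of $\mathfrak{gl}_N$, with no restriction on $Z$.

## 1. Introduction

### 1.1. Setting

Let $V=\mathbb C^N$ and $\mathfrak g=\operatorname{End}V$. We treat the two twisted Yangians and the Yangian of $\mathfrak{gl}_N$ together.

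In the *twisted cases*, $V$ has a nondegenerate form $\langle\ ,\ \rangle$, symmetric ($\varepsilon=1$) or alternating ($\varepsilon=-1$). Let $G$ be its isometry group, $X'$ the adjoint of $X$, and
$$\mathfrak g_r=\{X\in\mathfrak g: X'=(-1)^rX\}.$$
We fix $Z\in\mathfrak g$ with $Z'=\kappa Z$, where $\kappa=\pm1$.

In the *untwisted case*, $G=GL(V)$, $\mathfrak g_r=\mathfrak g$, and $Z$ is arbitrary. All symmetry and parity conditions below are then omitted.

Put $P=\sum E_{ij}\otimes E_{ji}$ and $Q=\sum E_{ij}'\otimes E_{ji}$, with $Q=0$ in the untwisted case. Put $R(u)=1-P/u$ and $\tilde R(u)=1+Q/u$. The (twisted) Yangian $\mathsf Y$ is generated by the entries of the coefficients of $\mathsf S(u)=1+\sum_{r\ge1}\mathsf S^{(r)}u^{-r}$, subject to
$$R(u-v)\,\mathsf S_1(u)\,\tilde R(u+v)\,\mathsf S_2(v)=\mathsf S_2(v)\,\tilde R(u+v)\,\mathsf S_1(u)\,R(u-v) \tag{1.1}$$
and, in the twisted cases,
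$$\mathsf S(-u)'=\mathsf S(u)+\varepsilon\,\frac{\mathsf S(u)-\mathsf S(-u)}{2u}. \tag{1.2}$$

Let $H_k$ be the antisymmetrizer on $V^{\otimes k}$, and put
$$\mathsf S(u,k)=\overrightarrow{\prod_{1\le p\le k}}\Big(\mathsf S_p(u-p)\overrightarrow{\prod_{p<q\le k}}\tilde R_{pq}(2u-p-q)\Big).$$
Define $Z(u,k)$ by the same formula with $Z$ in place of $\mathsf S$. Put $\sigma_0=1$ and
$$\mathsf d(u)=\operatorname{tr}H_N\mathsf S(u,N),\qquad \sigma_k(u)=\operatorname{tr}\big(H_k\,\mathsf S(u,k)^{-1}Z(u+N/2,k)\big).$$
The *Bethe subalgebra* $\mathsf B(Z)$ is generated by the coefficients of $\mathsf d,\sigma_1,\dots,\sigma_N$. Equivalently, it is generated by those of
$$\mathsf A_k(u)=\mathsf d(u)\,\sigma_{N-k}(u-k),\qquad 1\le k\le N.$$
Up to nonzero constants, these are the series of [NO]. The *transfer matrix* is
$$\boldsymbol\tau(u)=\operatorname{tr}\big(Z\,\mathsf S(u)^{-1}\big)=\sigma_1(u+1)=\sum_b\boldsymbol\tau^{(b)}u^{-b}.$$

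We use three facts from [NO] and [MNO].

* **(F1)** For the filtration $\deg\mathsf S^{(r)}=r$, the algebra $\mathcal P=\operatorname{gr}\mathsf Y$ is the algebra of polynomial functions on
$$\mathcal X=\Big\{S(t)=1+\sum_{r\ge1}S^{(r)}t^r:\ S^{(r)}\in\mathfrak g_r\Big\}$$
[NO, §§2, 4].
* **(F2)** The centre of $\mathsf Y$ is freely generated by the coefficients of $\mathsf d(u)$ at $u^{-r}$, $r\geq1$, with $r$ even in the twisted cases [NO, Propositions 1.1, 3.3].
* **(F3)** $\mathsf B(Z)$ is commutative [NO, Proposition 1.2, Theorem 3.4].

### 1.2. Previous results

Nazarov and Olshanski proved that $\mathsf B(Z)$ is a polynomial algebra and is maximal commutative if $Z$ has simple spectrum and, in the twisted cases, $Z'=-Z$ [NO, Theorems 1.3, 3.5]. For twisted Yangians this is, to my knowledge, still the best result. It is the one quoted in [M] and [RZ].

More is known for untwisted Yangians.

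* For $\mathfrak{gl}_N$, Ilin and Rybnikov described the limits of the subalgebras attached to regular diagonal matrices and proved that they are maximal [IR1].
* For the Yangian of any simple Lie algebra, they proved that the Bethe subalgebra of a regular group element is a polynomial algebra [IR2].
* For a regular semisimple group element, Ilin proved that it is maximal and is the centralizer of its quadratic part [I].
* For a semisimple group element $C$, Ilin and Rybnikov proved that it is maximal commutative among the invariants of the centralizer of $C$ [IR3].

These maximality theorems all concern semisimple parameters or their limits.

### 1.3. New results

Call $Z$ *cyclic* if it has a cyclic vector, that is, one Jordan block for each eigenvalue.

**Theorem A.** *$\mathsf B(Z)$ is maximal commutative in $\mathsf Y$ if and only if $Z$ is cyclic. In that case it is freely generated by the coefficients of $\mathsf A_k(u)$ at $u^{-r}$ with $r\ge1$ and $(-1)^r=\kappa^{N-k}$, and $\mathsf Y$ is a free $\mathsf B(Z)$-module.*

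This covers all regular elements of $\mathfrak{gl}_N$, $\mathfrak{so}_{2l+1}$ and $\mathfrak{sp}_{2l}$, including the nilpotent ones. It also covers all cyclic symmetric $Z$ in the orthogonal case. For $Z\in\mathfrak{so}_{2l}$ the condition is "regular and invertible", so regular semisimplicity is not sufficient there.

We now describe the centralizer $\mathsf C(Z)$ of $\mathsf B(Z)$ in $\mathsf Y$. Let $G_Z$ be the centralizer of $Z$ in $G$, and put
$$\mathfrak z=\{X\in\mathfrak g_1:[X,Z]=0\},\qquad \mathfrak s=\{X\in\mathfrak g:XZ=ZX=0\}.$$
Let $\mathsf D(Z)\subset\mathsf Y$ be generated by
$$\operatorname{tr}(X\mathsf S^{(1)})\quad(X\in\mathfrak z),\qquad \operatorname{tr}(X\mathsf S^{(r)})\quad(X\in\mathfrak s,\ r\ge1).$$
For invertible $Z$ this is $U(\mathfrak z)$.

Put $W=ZV$, $n=\dim W$ and $Z_0=Z|_W$. Let $\Delta_j(x)$ be the monic greatest common divisor of the minors of size $n-j$ of $x-Z_0$, with $\Delta_j=1$ for $j\ge n$. For $1\le i\le n$, define $w_i\geq1$ and a polynomial $q_i$ of degree $i-1$ by
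$$\deg\Delta_{w_i}<i\le\deg\Delta_{w_i-1},\qquad q_i(x)=x^{\,i-1-\deg\Delta_{w_i}}\Delta_{w_i}(x).$$
Expand
$$\mathsf d(u)\sum_{k=0}^n(-1)^k\sigma_k(u)x^{n-k}=\mathsf c_0(u)+\sum_{i=1}^n\mathsf c_i(u)\,x\,q_i(x). \tag{1.3}$$
For $r\ge2$, let $\mathsf b_{i,r}\in\mathsf B(Z)$ be the coefficient of $u^{-(r+w_i-1)}$ in $\mathsf c_i(u)$. Call $(i,r)$ *admissible* if $r\geq 2$ and $(-1)^{r+w_i-1}=\kappa^{n-i}$.

Call $Z$ *exceptional* if $\varepsilon=1$, $\kappa=-1$, and $Z$ has at least two Jordan blocks of size $\ge2$ with eigenvalue $0$. There are no exceptional matrices in the untwisted and symplectic cases. Cyclic, semisimple and invertible matrices are never exceptional.

**Theorem B.** *Suppose $Z$ is not exceptional. Then the admissible $\mathsf b_{i,r}$ are algebraically independent, and multiplication is an isomorphism of filtered algebras*
$$\mathsf D(Z)\otimes\mathbb C[\mathsf b_{i,r}:(i,r)\text{ admissible}]\ \xrightarrow{\ \sim\ }\ \mathsf C(Z).$$
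*Moreover, $\mathsf C(Z)$ is the centralizer of the elements $\boldsymbol\tau^{(b)}$, where $b$ runs through any infinite set of positive integers with $(-1)^b=\kappa$.*

**Theorem C.** *Suppose $\ker Z=\ker Z^2$. In the twisted cases with $\kappa=1$, suppose also that $Z$ is semisimple. Then $\mathsf B(Z)$ is a polynomial algebra, and it equals the algebra of $G_Z$-invariants in the centre of $\mathsf C(Z)$. If in addition $Z$ is invertible, then $\mathsf B(Z)$ is maximal commutative in $\mathsf Y^{G_Z}$.*

Theorem C gives the twisted analogue of the maximality theorem of [IR3]. For $\mathfrak{gl}_N$ it also removes the semisimplicity hypothesis from that theorem. I do not determine $\mathsf C(Z)$ for exceptional $Z$; Theorem A has no such restriction.

As in [NO], we pass to the Poisson algebra $\mathcal P$. There, commuting with the transfer matrix forces invariance under explicit vector fields (§3). We compute the invariants on an open set and then remove the denominators (§§4–6). The use of a codimension-two estimate for this follows the pattern of Kostant [K], Raïs–Tauvel [RT] and Panyushev–Premet–Yakimova [PPY].

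## 2. The algebra $\mathsf D(Z)$

Let $\mathcal D\subset\mathcal P$ be generated by the linear functions $\operatorname{tr}(XS^{(1)})$ with $X\in\mathfrak z$, and $\operatorname{tr}(XS^{(r)})$ with $X\in\mathfrak s\cap\mathfrak g_r$, $r\ge2$. Let $\mathcal D_1\cong S(\mathfrak z)$ be generated by the first family.

**Lemma 2.1.** $\operatorname{gr}\mathsf D(Z)=\mathcal D$.

*Proof.* By (1.1), for $X\in\mathfrak g_1$ the commutator $[\operatorname{tr}(X\mathsf S^{(1)}),\mathsf S(u)]$ is a fixed nonzero multiple of the matrix commutator $[X,\mathsf S(u)]$. Also $[\mathfrak z,\mathfrak s]\subset\mathfrak s$.

In the twisted cases, the series $\operatorname{tr}(X\mathsf S(u))$ with $X\in\mathfrak s$ have the same span as the series $s_{ab}(u)=\langle a,\mathsf S(u)b\rangle$ with $a,b\in\ker Z$. Relation (1.1) expresses $[s_{ab}(u),s_{cd}(v)]$ through products of such series with subscripts among $a,b,c,d$. In the untwisted case, take $a,c$ to be linear forms vanishing on $W$; then only $s_{cb}$ and $s_{ad}$ occur. So the commutator of generators of degrees $r$ and $s$ is a polynomial in the generators of total degree less than $r+s$.

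In the twisted cases, (1.2) expresses $\operatorname{tr}(X\mathsf S^{(r)})$ for $X\in\mathfrak s\cap\mathfrak g_{r+1}$ through generators of lower degree. Hence $\mathsf D(Z)$ is spanned by ordered monomials in the generators attached to bases of $\mathfrak z$ and of $\mathfrak s\cap\mathfrak g_r$, $r\geq2$. Their symbols form a basis of $\mathcal D$. ∎

**Lemma 2.2.** *$\mathsf B(Z)$ is fixed pointwise by $G_Z$ and commutes with $\mathsf D(Z)$.*

*Proof.* The group $G$ acts on $\mathsf Y$ by conjugating $\mathsf S(u)$. Since $g^{\otimes k}$ commutes with $H_k$ and with every $Q_{pq}$, the group $G$ fixes $\mathsf d(u)$ and $G_Z$ fixes $\sigma_k(u)$. Differentiating shows that $\operatorname{tr}(X\mathsf S^{(1)})$ commutes with $\mathsf B(Z)$ for $X\in\mathfrak z$.

Let $\iota:\ker Z\to V$ and $\pi:V\to V/W$ be the natural maps. The other generators of $\mathsf D(Z)$ are the coefficients of the entries of $\pi\mathsf S(u)\iota$. Rewrite (1.1) as
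$$\mathsf S_2(v)^{-1}R\,\mathsf S_1(u)\tilde R=\tilde R\,\mathsf S_1(u)R\,\mathsf S_2(v)^{-1}.$$
Multiply by $\pi\otimes Z$ on the left and by $\iota\otimes Z$ on the right. The terms containing $Q$ vanish, because $Q(\iota\otimes Z)=0$ and $(\pi\otimes Z)Q=0$. The remaining terms containing $P$ vanish, because $\pi Z=0$ and $Z\iota=0$. Thus the entries of $\pi\mathsf S(u)\iota$ commute with those of $Z\mathsf S(v)^{-1}Z$.

As $\mathsf d(u)$ is central, it remains to express $\sigma_k(u)$ through the entries of the matrices $Z\mathsf S(u-p)^{-1}Z$. This is clear when $Q=0$.

In the twisted cases, identify $\mathfrak g^{\otimes k}$ with $V^{\otimes2k}$ using the form. Take the ordered product defining $\mathsf S(u,k)$, with arbitrary matrices $X_1,\dots,X_k$ in the $k$ tensor positions, and replace each $\tilde R_{pq}$ by $1$ or $Q_{pq}$. We claim that the result is, up to sign, $X_1\otimes\dots\otimes X_k$ with its $2k$ tensor factors permuted.

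This follows by induction on $k$. The identity $Q_{1q}Q_{1q'}=Q_{1q}P_{qq'}$ reduces the product to $X_1F$ or $X_1Q_{1q}F$, where $F$ acts in positions $2,\dots,k$ and has the claimed form. The matrix coefficient of $X_1Q_{1q}F$ between $a_1\otimes\dots\otimes a_k$ and $b_1\otimes\dots\otimes b_k$ is $\pm\langle a_1,X_1a_q\rangle$ times the coefficient of $F$ with $a_q$ replaced by $b_1$. This proves the claim.

The same holds for reversed products. It therefore applies to the terms of $\mathsf S(u,k)^{-1}$, since $\tilde R(u)^{-1}=1-Q/(u+N)$. So each term of $\sigma_k(u)$ is a scalar series times a complete contraction in which every index of every factor $\mathsf S^{-1}$ is paired with an index of a factor $Z$. Since $Z\in W\otimes W$, only the elements $\langle w,\mathsf S(u-p)^{-1}\tilde w\rangle$ with $w,\tilde w\in W$ occur. These are combinations of entries of $Z\mathsf S(u-p)^{-1}Z$. ∎

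## 3. Commuting with the transfer matrix

For $A\in\mathfrak g[[t]]$ put $A^\dagger(t)=A(-t)'$ and
$$\xi_A(S)=SAZ-ZAS.$$
Points of $\mathcal X$ satisfy $S^\dagger=S$, so
$$\xi_A(S)^\dagger=\xi_{-\kappa A^\dagger}(S). \tag{3.1}$$
Thus $\xi_A$ is a vector field on $\mathcal X$ whenever $A\in t\mathfrak g[[t]]$ and $A^\dagger=-\kappa A$. Let $\mathcal I\subset\mathcal P$ consist of the functions annihilated by all these vector fields.

**Lemma 3.1.** *Suppose $\mathsf f\in\mathsf Y$ has degree $d$ and commutes with $\boldsymbol\tau^{(b)}$ for one $b>d$ with $(-1)^b=\kappa$. Then its symbol $f$ lies in $\mathcal I$.*

*Proof.* Write $U=S^{-1}$, and write $S[u]$, $U[u]$ for these series at $t=u^{-1}$. By (1.1), the Poisson bracket of $S_1=S_1[u]$ and $S_2=S_2[v]$ is
$$\{S_1,S_2\}=\frac{PS_1S_2-S_2S_1P}{u-v}-\frac{S_1QS_2-S_2QS_1}{u+v}.$$
The symbol of the transfer matrix is $\tau=\operatorname{tr}ZU$, and $d\tau=-\operatorname{tr}(UZU\,dS)$. Using $\operatorname{tr}_2(PX_2)=X$ and $\operatorname{tr}_2(QX_2)=X'$, we get
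$$\{S[u],\tau[v]\}=\frac{\xi_{U[v]}(S[u])}{u-v}+\kappa\,\frac{\xi_{U[-v]}(S[u])}{u+v}.$$
The second term is absent in the untwisted case. Now $\xi_{U[u]}(S[u])=0$, and
$$\frac{U[v]-U[u]}{u-v}=\sum_{a,b\ge1}U^{(a+b-1)}u^{-a}v^{-b}.$$
Hence, for our $b$,
$$\{S,\tau^{(b)}\}=c\,\xi_A(S),\qquad A=\sum_{a\ge1}U^{(a+b-1)}t^a,$$
where $c=2$ in the twisted cases and $c=1$ otherwise. So $df(\xi_A(S))=0$ for this $A$.

For any fixed $A\in t\mathfrak g[[t]]$ with $A^\dagger=-\kappa A$, the function $df(\xi_A(S))$ depends only on $S^{(1)},\dots,S^{(d)}$. When these are fixed, the coefficients $U^{(r)}\in\mathfrak g_r$ with $r>d$ can be chosen freely. Since $b>d$, the series $A$ above then runs through all elements of $t\mathfrak g[[t]]$ with $A^\dagger=-\kappa A$. ∎

## 4. The differential of the characteristic polynomial

Theorem B is trivial for $Z=0$, so we assume $n\ge1$ in §§4–6. Write $Z=\beta\alpha$, where $\alpha:V\to W$ is onto and $\beta:W\to V$ is the inclusion. Put
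$$L=\alpha S^{-1}\beta=Z_0+tL^{(1)}+\cdots,\qquad L^{(1)}=-\alpha S^{(1)}\beta.$$
The symbols of $\mathsf d$ and $\sigma_k$ are $\det S$ and $\operatorname{tr}\bigwedge^k(S^{-1}Z)$. Here the symbol of the coefficient of $u^{-r}$ is taken in degree $r$. So the symbol of (1.3) is
$$\chi(x,t)=\det S\cdot\det(x-L)=x^{n-N}\det(xS-Z)=c_0(t)+\sum_i c_i(t)\,xq_i(x).$$
The symbol $b_{i,r}$ of $\mathsf b_{i,r}$ is the coefficient of $t^{r+w_i-1}$ in $c_i$.

In the twisted cases, transposing the determinant gives, for any matrix series $S$,
$$\chi_{S^\dagger}(x,t)=\kappa^n\chi_S(\kappa x,-t). \tag{4.1}$$
Also $Z_0$ is similar to $\kappa Z_0$, so $q_i(\kappa x)=\kappa^{i-1}q_i(x)$. Hence $b_{i,r}=0$ on $\mathcal X$ unless $(i,r)$ is admissible.

The $q_i$ with $w_i\le j$ form a basis of the multiples of $\Delta_j$ of degree less than $n$. Therefore
$$\Lambda:=\bigoplus_i\mathbb C[[t]]\,t^{w_i-1}q_i=\Big\{\sum_{j\ge0}f_j(x)t^j:\ \deg f_j<n,\ \Delta_{j+1}\mid f_j\Big\}.$$
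This module has colength $\nu=\sum_{j\ge1}\deg\Delta_j$ in $\mathbb C[x]_{<n}[[t]]$.

Let $\mathfrak n=Z\mathfrak g+\mathfrak gZ$, the annihilator of $\mathfrak s$ under the trace form. Define $\mathbb C[[t]]$-linear maps on $\mathfrak n[[t]]$ and on $(\operatorname{End}W)[[t]]$ by
$$\delta_S(X)=x^{-1}\tfrac{d}{ds}\big|_{s=0}\,\chi_{S+sX},\qquad \Phi_L(E)=\operatorname{tr}\big(\operatorname{adj}(x-L)E\big).$$
Every element of $t^j\mathfrak n[[t]]$ has the form $SC_1Z+ZC_2S$ with $C_1,C_2\in t^j\mathfrak g[[t]]$. Since
$$Z(xS-Z)^{-1}S=S(xS-Z)^{-1}Z=\beta(x-L)^{-1}\alpha,$$
we have
$$\delta_S(SC_1Z+ZC_2S)=\det S\cdot\Phi_L\big(\alpha(C_1+C_2)\beta\big). \tag{4.2}$$
In particular $\delta_S(\xi_A(S))=0$, $\ \operatorname{Im}\delta_S=\operatorname{Im}\Phi_L$, and $\delta_S(X)=\sum_{i\geq1} dc_i(X)\,q_i$.

**Lemma 4.1.** *We have $\operatorname{Im}\Phi_L\subset\Lambda$. For $X\in\mathfrak n$, write*
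$$\delta_S(X)\equiv\sum_i\lambda_i(S,X)\,t^{w_i-1}q_i\pmod{t\Lambda}.$$
*Then each function $\lambda_i(\,\cdot\,,X)$ lies in $\mathcal D_1$.*

*Proof.* Consider the part of $\operatorname{adj}(x-L)$ of degree $j$ in the entries of $L-Z_0$. Its entries are combinations of minors of size $n-1-j$ of $x-Z_0$, so they are divisible by $t^j\Delta_{j+1}$. This proves the inclusion. It also shows that $\Phi_L(E)$ modulo $t\Lambda$ depends only on $E(0)$ and $L^{(1)}$.

Conjugating $L$ and $E$ by $1+tB$ preserves $\Phi_L(E)$ and $E(0)$, and adds $[B,Z_0]$ to $L^{(1)}$. Since $\alpha[A,Z]\beta=[\alpha A\beta,Z_0]$, the function $\lambda_i(\,\cdot\,,X)$ is a polynomial in $S^{(1)}$ invariant under translation by $\mathfrak g_1\cap[Z,\mathfrak g]$. That subspace is the annihilator of $\mathfrak z$ in $\mathfrak g_1$. ∎

Call $S\in\mathcal X$ *regular* if $\operatorname{Im}\Phi_L=\Lambda$. By Nakayama's lemma, this means that the $n$ forms $\lambda_i(S,\cdot\,)$ on $\mathfrak n$ are linearly independent.

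**Lemma 4.2.** *Let $S$ be regular. If $X\in t^2\mathfrak n[[t]]$ and $\delta_S(X)=0$, then $X=\xi_A(S)$ for some $A\in t\mathfrak g[[t]]$.*

*Proof.* We first show that
$$t\ker\Phi_L\subset\operatorname{Im}(\operatorname{ad}L). \tag{4.3}$$
For $B\in\operatorname{End}W$, let $\omega_B(E,F)=\operatorname{tr}(B[E,F])$. Put $p=(n^2-n)/2$, and identify $\bigwedge^{2p}(\operatorname{End}W)^*$ with $\bigwedge^n\operatorname{End}W$. Then
$$\omega_B^{\wedge p}=c\cdot 1\wedge B\wedge\dots\wedge B^{n-1}$$
for a nonzero constant $c$ (compare [K] and [PPY, §1]). Indeed, for cyclic $B$, both $\omega_B^{\wedge p}$ and the wedge of powers are nonzero Plücker vectors of the centralizer of $B$. Their ratio is an invertible function on the set of cyclic matrices. The complement of this set has codimension at least two, so the ratio is constant.

The coefficients of $\operatorname{adj}(x-L)$ in $x$ are related to $1,L,\dots,L^{n-1}$ by a unitriangular matrix. So the $t$-adic order of $1\wedge L\wedge\dots\wedge L^{n-1}$ is the colength of $\operatorname{Im}\Phi_L$, which is $\nu$. Consequently the normal form of the alternating form $\omega_L$ over $\mathbb C[[t]]$ consists of a zero block of size $n$ and $p$ symplectic planes scaled by $t^{a_1},\dots,t^{a_p}$, with $\sum a_j=\nu$.

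By Frobenius' formula, the centralizer of $Z_0$ has dimension $n+2\nu$. Thus exactly $\nu$ of the $a_j$ are positive, and so all $a_j\le1$. Hence $t$ annihilates the torsion of $\operatorname{coker}(\operatorname{ad}L)$. The modules $\operatorname{Im}(\operatorname{ad}L)\subset\ker\Phi_L$ both have rank $n^2-n$, which proves (4.3).

Now write $X=SC_1Z+ZC_2S$ with $C_1,C_2\in t^2\mathfrak g[[t]]$. After adding $\xi_{C_2}(S)$, we may assume $X=SCZ$ with $C\in t^2\mathfrak g[[t]]$. By (4.2) and (4.3), $\alpha C\beta=[L,\alpha F\beta]$ for some $F\in t\mathfrak g[[t]]$. Put
$$C_0=C+FZS^{-1}-S^{-1}ZF.$$
Then $X+\xi_{FZS^{-1}}(S)=SC_0Z$ and $\alpha C_0\beta=0$. Let $\Pi$ be a projector of $V$ onto $W$. Then $\Pi Z=Z$ and $ZC_0\Pi=0$, so $SC_0Z=\xi_{C_0\Pi}(S)$. ∎

## 5. A codimension-two statement

Put
$$\Lambda^+=\{f\in\Lambda:\ f(\kappa x,-t)=\kappa^{n-1}f(x,t)\},$$
and $\Lambda^+=\Lambda$ in the untwisted case. Call $S$ *good* if $\operatorname{Im}\Phi_L\supset\Lambda^+$. Regular points are good.

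**Proposition 5.1.** *Suppose $Z$ is not exceptional.*

*(a) Regular points exist.*

*(b) Outside a closed subset of codimension at least two, every element of $\mathfrak g_1$ is the coefficient $S^{(1)}$ of a good point.*

We first prove a lemma on minors. Let $\Gamma$ be a block-diagonal $m\times m$ matrix whose blocks are $(1)$ or $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\mu_1\ge\dots\ge\mu_m\ge0$ be constant on the blocks. For $1\le j\le m$ put
$$\varphi_j(T)=\sum_I\det(\Gamma^{-1}T)_{I,I},$$
summed over the $j$-element subsets $I$ with $\sum_{i\in I}\mu_i=\mu_1+\dots+\mu_j$. The differentials $d\varphi_j$ are always taken on the space of all $m\times m$ matrices.

**Lemma 5.2.**

*(i) The locus where $d\varphi_1,\dots,d\varphi_m$ are dependent has codimension at least two, both among symmetric matrices and among all matrices.*

*(ii) Let $\Gamma=1$. Then these differentials are independent at a generic skew-symmetric matrix. Those with odd index are independent outside codimension at least two among skew-symmetric matrices.*

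*Proof.* Let $g_s=\operatorname{diag}(s^{k_i})$, where $i$ lies in the $k_i$-th block. Then
$$\varphi_j(g_sTg_s)=s^{e_j}\big(\varphi_j^0(T)+O(s)\big)$$
for some $e_j$, with $\varphi_j^0$ as follows. If $j$ ends a block, $\varphi_j^0$ is the leading principal minor $d_j$ of $T$. If $\{j,j+1\}$ is a block, then $\varphi_j^0(T)=\pm\big(\tilde d_j(T)-\tilde d_j(T^{\mathsf T})\big)$, where $\tilde d_j$ is the minor with rows $1,\dots,j-1,j+1$ and columns $1,\dots,j$.

The dependence loci of the functions $s^{-e_j}\varphi_j(g_sTg_s)$ form a closed family of cones over $s\in\mathbb C$, isomorphic to each other for $s\ne0$. This remains true after intersecting with the symmetric or skew-symmetric matrices. By semicontinuity of dimension, it suffices to prove the lemma for the $\varphi_j^0$.

(i) Take a block with last index $l$. Row $l$ and column $l$ do not occur in the functions attached to earlier blocks. So it suffices that, for each block, its one or two functions have independent gradients with respect to these entries.

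For $j$ in the block, the partial derivatives of $\varphi_j^0$ along column $l$ include $\pm d_{j-1}$ and, if $j>1$, $\pm\tilde d_{j-1}$. Here $d_0=1$. For $j>1$, the polynomial $d_{j-1}$ is irreducible on symmetric matrices and does not divide $\tilde d_{j-1}$. So each gradient is nonzero outside codimension two. In a block of size two, at a symmetric $T$, one gradient is symmetric and the other is skew-symmetric, so they are independent when nonzero.

The assertion for all matrices follows, because a conical hypersurface meets any linear subspace in codimension at most one.

(ii) Here $\varphi_j^0=d_j$. Its gradient along row $j$ is nonzero if $d_{j-1}\ne0$ or $d_j\ne0$. One of these holds at a generic skew-symmetric matrix, which gives the first claim. For odd $j\ge3$, the derivatives of $d_j$ with respect to $T_{jj}$ and $T_{j-1,j-1}$ restrict to the squares of two distinct irreducible Pfaffians. Neither variable occurs in $d_1,d_3,\dots,d_{j-2}$. This gives the second claim. ∎

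*Proof of Proposition 5.1.*

**Step 1: localization.** Identify $\mathbb C[x]_{<n}[[t]]$ with the ring $\mathcal R=\mathbb C[[t]][x]/(\det(x-L))$. The identity
$$x\Phi_L(E)=\Phi_L(LE)+\det(x-L)\operatorname{tr}E$$
shows that $\operatorname{Im}\Phi_L$ is the ideal of $\mathcal R$ generated by the cofactors of $x-L$. The ideal $(\Delta_1,t\Delta_2,t^2\Delta_3,\dots)$ of $\mathbb C[[t]][x]$ contains the monic polynomial $\det(x-L)$, so its image in $\mathcal R$ is $\Lambda$.

The ring $\mathcal R$ is a product of complete local rings indexed by the eigenvalues $z$ of $Z_0$. Fix $z$ and put $y=x-z$. Let $\mathfrak f_z\subset\mathfrak j_z\subset\mathbb C[[y,t]]$ be the ideals generated by the cofactors and by the $t^j\Delta_{j+1}$, respectively. Then:

* $S$ is regular if $\mathfrak f_z=\mathfrak j_z$ for all $z$.
* For $\kappa=1$, $S$ is good if every $\mathfrak f_z$ contains the part $\mathfrak j_z^{\rm ev}$ of $\mathfrak j_z$ that is even in $t$. This uses that $\det(x-L)$ is then even in $t$.

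Let $\mu_1\ge\dots\ge\mu_m\ge1$ be the sizes of the Jordan blocks of $Z_0$ at $z$. Then $\mathfrak j_z$ is the monomial ideal with minimal generators
$$\gamma_j=t^{j-1}y^{\mu_{j+1}+\dots+\mu_m},\qquad1\le j\le m.$$
If $m=1$, both ideals are the unit ideal. Since $Z$ is not exceptional, this settles the case $\varepsilon=1$, $\kappa=-1$, $z=0$.

**Step 2: a normal form.** We claim that row and column operations over $\mathbb C[[y,t]]$ reduce $x-L$ to $1_{n-m}\oplus M$, where
$$M=\Gamma(y)\operatorname{diag}(y^{\mu_1},\dots,y^{\mu_m})+t\,T(y,t).$$
Here $\Gamma(y)$ is independent of $S$, $\Gamma(0)$ is as in Lemma 5.2, and $T_0=T(0,0)$ is linear in $S^{(1)}$. The remaining cases are as follows.

| Case | Conditions | Range of $T_0$ | $\Gamma(0)$ |
|---|---|---|---|
| I | untwisted, or $\kappa z\ne z$ | all matrices | $1$ |
| II | $\varepsilon=-1$, $\kappa z=z$ | all symmetric matrices | as in Lemma 5.2 |
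| III | $\varepsilon=\kappa=1$ | all skew-symmetric matrices | $1$ |

In case I, put $x-Z_0$ into Smith normal form over $\mathbb C[[y]]$ and take the Schur complement of the invertible block. This last step changes only terms divisible by $t^2$. So $T_0$ represents the map $\ker(z-Z_0)\to\operatorname{coker}(z-Z_0)$ induced by $-L^{(1)}$. In the untwisted case it is arbitrary.

In the twisted cases, $(\alpha v,w)_W=\langle v,w\rangle$ defines a nondegenerate $\varepsilon\kappa$-symmetric form on $W$. It converts $x-L$ into the bilinear form
$$\Omega(x,t)=x(\ ,\ )_W-\langle S(t)^{-1}\,\cdot\,,\,\cdot\,\rangle|_W,\qquad \Omega(x,t)^{\mathsf T}=\varepsilon\,\Omega(\kappa x,-t).$$
As $S$ varies, the coefficients of $t$ and $t^2$ in $\Omega$ range independently over all $(-\varepsilon)$-symmetric and all $\varepsilon$-symmetric forms, respectively. The matrix $T_0$ is the restriction of the former to $\ker(z-Z_0)\times\ker(\kappa z-Z_0)$. If $\kappa z\ne z$, these two subspaces meet trivially, so $T_0$ is arbitrary.

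If $\kappa z=z$, then $\Omega(z+y,0)$ is $\varepsilon$-hermitian for the involution $y\mapsto\kappa y$. It is congruent to $\bigoplus_{\mu\ge0}y^\mu\Gamma_\mu(y)$ with $\Gamma_\mu(0)$ invertible and $\varepsilon\kappa^\mu$-symmetric. To see this, divide by the largest possible power of $y$, split off a subspace that is nondegenerate modulo $y$, and repeat. Put each $\Gamma_\mu(0)$ in standard form and take the Schur complement of the block $\mu=0$. This gives cases II and III.

In case III the construction gives two more facts. First, $M(y,-t)=M(y,t)^{\mathsf T}$, so $\mathfrak f_z$ is stable under $t\mapsto-t$. Second, with $S^{(1)}$ fixed, the coefficient of $t^2$ in $M(0,t)$ can be made any symmetric matrix by choosing $S^{(2)}$. This can be done for all $z$ at once, because the sum of the eigenspaces is direct.

**Step 3: regularity.** The ideal $\mathfrak f_z$ is generated by the series $\operatorname{tr}(\operatorname{adj}(M)E)$ with $E$ constant. Expansion in principal minors gives
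$$\operatorname{tr}(\operatorname{adj}(M)E)=\det\Gamma(y)\sum_{I\ne\emptyset}t^{|I|-1}y^{\sum_{i\notin I}\mu_i}\ \tfrac{d}{ds}\big|_{s=0}\det\big(\Gamma(y)^{-1}(T(y,t)+sE)\big)_{I,I}. \tag{5.1}$$
The coefficient of the monomial $\gamma_j$ in (5.1) is $d_{T_0}\varphi_j(E)$. By Nakayama's lemma, $\mathfrak f_z=\mathfrak j_z$ whenever these $m$ differentials are independent. Lemma 5.2 now proves (a). It also proves (b), except when $\varepsilon=\kappa=1$.

**Step 4: part (b) for $\varepsilon=\kappa=1$.** Suppose first that $m$ is odd. The ideal $\mathfrak j_z^{\rm ev}$ of $\mathbb C[[y,t^2]]$ has minimal monomial generators $\gamma_1,\gamma_3,\dots,\gamma_m$. The even part of (5.1) lies in $\mathfrak f_z$. So Nakayama's lemma gives $\mathfrak f_z\supset\mathfrak j_z^{\rm ev}$ whenever the $d_{T_0}\varphi_j$ with odd $j$ are independent. By Lemma 5.2(ii), this holds outside codimension two.

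If $m$ is even, the generators are $\gamma_1,\gamma_3,\dots,\gamma_{m-1}$ and $\gamma_{m+1}=t^m$. Given $a\in\mathbb C^m$, choose $S^{(2)}$ so that the coefficient of $t^2$ in $M(0,t)$ is $aa^{\mathsf T}$. Put
$$\hat M=\begin{pmatrix}M-t^2aa^{\mathsf T}&ta\\-ta^{\mathsf T}&1\end{pmatrix}.$$
The Schur complement of the corner entry is $M$, so the cofactors of $\hat M$ also generate $\mathfrak f_z$. The matrix $\hat M$ has the form of Step 2, with size $m+1$, with $\mu_{m+1}=0$, and with
$$\hat T(0,t)=\hat T_0+O(t^2),\qquad \hat T_0=\begin{pmatrix}T_0&a\\-a^{\mathsf T}&0\end{pmatrix}.$$
In (5.1) for $\hat M$, the coefficient of $\gamma_j$ is again $d_{\hat T_0}\varphi_j(E)$, for all $j\le m+1$. The only possible extra contribution has $j=m+1$ and $I=\{1,\dots,m\}$, and it vanishes because $\hat T(0,t)$ has no linear term.

So the argument for odd size applies outside a set of matrices $\hat T_0$ of codimension at least two. The matrices $T_0$ for which every $a$ falls in this set form a closed set of codimension at least two. This proves (b). ∎

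The hypothesis of Proposition 5.1 cannot be dropped. For nilpotent $Z\in\mathfrak{so}_4$ of Jordan type $(2,2)$, we have $Z_0=0$ and $L^{(1)}$ is scalar, so no point is regular.

## 6. Proof of Theorem B

Write $b$ for the family of admissible $b_{i,r}$.

**Proposition 6.1.** *If $Z$ is not exceptional, then $b$ is algebraically independent over $\mathcal D$, and $\mathcal I\subset\mathcal D[b]$.*

*Proof.* Complete a basis of the linear generators of $\mathcal D$ to coordinates on $\mathcal X$ by adding linear functions $\eta_{r,l}$ of $S^{(r)}$. For $r\ge2$, let this choice depend only on the parity of $r$. The vector fields $\partial/\partial\eta_{r,l}$ span $t(\mathfrak g_1\cap[Z,\mathfrak g])$ for $r=1$, and $t^r(\mathfrak n\cap\mathfrak g_r)$ for $r\ge2$.

**Step 1: a change of coordinates.** Let $X\in\mathfrak n\cap\mathfrak g_s$. By Lemma 4.1, the derivative of $b_{i,r}$ along $t^sX$ is zero for $s>r$, and is $\lambda_i(S,X)$ for $s=r$. Hence
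$$b_{i,r}=\sum_l\lambda^{(r)}_{il}\,\eta_{r,l}+\big(\text{a polynomial over }\mathcal D\text{ in the }\eta_{s,l}\text{ with }s<r\big), \tag{6.1}$$
where $\lambda_{il}^{(r)}\in\mathcal D_1$ depends on $r$ only through its parity.

In the twisted cases, $\mathfrak n=(\mathfrak n\cap\mathfrak g_r)\oplus(\mathfrak n\cap\mathfrak g_{r+1})$. If $(i,r)$ is admissible, then $b_{i,r+1}=0$, so $\lambda_i$ vanishes on the second summand. Thus, in all cases, $S$ is regular exactly when the admissible rows of $(\lambda_{il}^{(r)})$ are independent at $S$ for both $r=2$ and $r=3$.

By Proposition 5.1(a), we can choose a nonzero maximal minor on the admissible rows of each of these two matrices. Let $h\in\mathcal D_1$ be their product. Every point with $h\ne0$ is regular. Using (6.1) and induction on $r$, we can solve for the coordinates $\eta_{r,l}$ in the chosen columns. So $\mathcal P[h^{-1}]$ is a polynomial ring over $\mathcal D[h^{-1}]$ in the family $b$ and the remaining coordinates $\eta_{r,l}$, which we call $\zeta$. This proves the algebraic independence.

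**Step 2: invariants on $h\neq0$.** Let $f\in\mathcal I$ and $h(S)\ne0$. The value of a derivation $\partial/\partial\zeta$ at $S$ is a tangent vector $X\in t\mathfrak g[[t]]$ with $X^\dagger=X$. It annihilates $\mathcal D$ and all $b_{i,r}$.

Since $X$ annihilates $\mathcal D$, we have $X\in t\mathfrak n[[t]]$ and $X^{(1)}=[A_1,Z]$ for some $A_1\in\mathfrak g$. Hence $X-\xi_{tA_1}(S)\in t^2\mathfrak n[[t]]$, and
$$\delta_S(X)=\delta_S\big(X-\xi_{tA_1}(S)\big)\in t^2\Lambda.$$
The coordinates of this element of $t^2\Lambda$ are the numbers $db_{i,r}(X)$ with $r\ge2$, and they all vanish. By Lemma 4.2, $X=\xi_A(S)$ with $A\in t\mathfrak g[[t]]$. In the twisted cases, (3.1) lets us replace $A$ by $(A-\kappa A^\dagger)/2$. Therefore $df(X)=0$.

So $\partial f/\partial\zeta=0$ for all $\zeta$, and $h^kf\in\mathcal D[b]$ for some $k$.

**Step 3: removing the denominator.** Let $p\in\mathcal D_1$ be an irreducible factor of $h$. By Proposition 5.1(b), there is a good point $S$ with $p(S)=0$. By (4.1),
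$$\delta_S(X^\dagger)(x,t)=\kappa^{n-1}\delta_S(X)(\kappa x,-t).$$
Averaging shows that $\delta_S$ maps the $\dagger$-fixed elements of $t^2\mathfrak n[[t]]$ onto $t^2\Lambda^+$. The coordinates on $t^2\Lambda^+$ are indexed by the admissible pairs. Hence any finitely many members of $b$ have independent differentials at $S$ with respect to the coordinates $\eta$.

A maximal Jacobian minor of these members is therefore nonzero modulo $p$. By the Jacobian criterion, $b$ remains algebraically independent over the domain $\mathcal D/(p)$ in $\mathcal P/(p)=(\mathcal D/(p))[\eta]$. Equivalently,
$$p\mathcal P\cap\mathcal D[b]=p\,\mathcal D[b].$$
Cancelling the irreducible factors of $h^k$ one at a time gives $f\in\mathcal D[b]$. ∎

*Proof of Theorem B.* By (F3) and Lemma 2.2, multiplication defines a homomorphism to $\mathsf C(Z)$ from the polynomial ring over $\mathsf D(Z)$ in central variables indexed by the admissible pairs. By Lemma 2.1 and Proposition 6.1, its associated graded map is injective with image $\mathcal D[b]$. So the homomorphism is injective, and its image $\mathsf E$ satisfies $\operatorname{gr}\mathsf E=\mathcal D[b]$.

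Let $\mathsf C'$ be the centralizer of the chosen infinite family of elements $\boldsymbol\tau^{(b)}$. Then $\mathsf E\subset\mathsf C(Z)\subset\mathsf C'$. By Lemma 3.1 and Proposition 6.1,
$$\operatorname{gr}\mathsf C'\subset\mathcal I\subset\mathcal D[b]=\operatorname{gr}\mathsf E.$$
Hence $\mathsf E=\mathsf C(Z)=\mathsf C'$. ∎

## 7. Proof of Theorem A

**Sufficiency.** Let $Z$ be cyclic, and write $\operatorname{adj}(x-Z)=\sum_{k=1}^Nx^{k-1}E_k$. The $E_k$ form a basis of the centralizer $\mathbb C[Z]$ of $Z$ in $\mathfrak g$, and $E_k'=\kappa^{N-k}E_k$.

Let $a_{k,r}$ be the coefficient of $x^kt^r$ in $\det(xS-Z)$, for $r\ge1$. Up to sign, it is the symbol of the coefficient of $u^{-r}$ in $\mathsf A_k(u)$. By (4.1), it vanishes unless $(-1)^r=\kappa^{N-k}$. When this condition holds, $E_k\in\mathfrak g_r$ and
$$a_{k,r}=\operatorname{tr}(E_kS^{(r)})+\big(\text{a polynomial in }S^{(1)},\dots,S^{(r-1)}\big).$$
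So these $a_{k,r}$ are part of a system of free homogeneous generators of $\mathcal P$.

Let $\mathcal A$ be the algebra they generate. It contains all $b_{i,r}$. It contains $\mathcal D_1$, because $\mathfrak z$ is spanned by those $E_k$ that lie in $\mathfrak g_1$. If $Z$ is invertible, then $\mathfrak s=0$. Otherwise $\mathfrak s=\mathbb CE_1$, and $\operatorname{tr}(E_1S)$ is exactly the coefficient of $x$ in $\det(xS-Z)$. Hence $\mathcal A\supset\mathcal D[b]=\operatorname{gr}\mathsf C(Z)$.

It follows that the stated coefficients of the $\mathsf A_k(u)$ freely generate $\mathsf C(Z)$. Thus $\mathsf C(Z)=\mathsf B(Z)$, which is maximality. Ordered monomials in lifts of the remaining free generators of $\mathcal P$ form a basis of $\mathsf Y$ over $\mathsf B(Z)$.

**Necessity.** Suppose $\mathsf B(Z)$ is maximal commutative. By Lemma 2.2, it contains $\operatorname{tr}(X\mathsf S^{(1)})$ for all $X\in\mathfrak z$, and these elements are then $G_Z$-invariant. So $G_Z$ acts trivially on $\mathfrak z$. In particular $\mathfrak z$ is abelian. In the untwisted case this already forces $Z$ to be cyclic.

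In the twisted cases, write $V$ as an orthogonal sum of nondegenerate $Z$-stable subspaces $V_i$ that admit no further such decomposition. Suppose two different summands $V_i,V_j$ share an eigenvalue. Then there is a nonzero map $\psi:V_i\to V_j$ commuting with $Z$; extend it by zero. The nonzero element $\psi-\psi'\in\mathfrak z$ changes sign under the element of $G_Z$ that is $-1$ on $V_i$ and $1$ on the other summands. This is impossible. So the summands have disjoint spectra, and it suffices to prove that $Z$ is cyclic on each. We may thus assume that $V$ is a single summand.

Let $z$ be an eigenvalue, put $e=Z-z$, and let $\mu$ be the nilpotency index of $e$ on the generalized eigenspace $V_z$. The form pairs $V_z$ perfectly with $V_{\kappa z}$. Choose $a\in V_z$ and $c\in V_{\kappa z}$ with $\langle e^{\mu-1}a,c\rangle\ne0$. In each case below, the indicated subspace is nondegenerate, because its Gram matrix is block antitriangular with invertible antidiagonal blocks. It therefore equals $V$.

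* If $\kappa z\ne z$, then $V=\mathbb C[Z]a\oplus\mathbb C[Z]c$, and $Z$ is cyclic.
* If $\kappa z=z$, then $V=V_z$ and the form $\langle e^{\mu-1}\,\cdot\,,\,\cdot\,\rangle$ is symmetric or alternating. If it is symmetric, we may take $c=a$. Then $V=\mathbb C[Z]a$, and $Z$ is cyclic.
* If that form is alternating, then $V=\mathbb C[Z]a\oplus\mathbb C[Z]c$ is free of rank two over $\mathbb C[e]/(e^\mu)$. The centralizer of $Z$ in $\mathfrak g$ maps onto $\operatorname{End}(V/eV)$. The involution $X\mapsto X'$ induces the adjoint for the symplectic form $\langle e^{\mu-1}\,\cdot\,,\,\cdot\,\rangle$ on $V/eV$. So $\mathfrak z$ maps onto $\mathfrak{sl}_2$, which is impossible since $\mathfrak z$ is abelian.

Hence $Z$ is cyclic. ∎

## 8. Proof of Theorem C

We use the following theorem of Panyushev, Premet and Yakimova [PPY, Theorem 0.3 and §§3–4].

> Let $e\in\mathfrak{gl}_d$ be nilpotent, with Jordan blocks of sizes $\mu_1\ge\dots\ge\mu_m$. Take the coefficients of $t^jy^a$ in $\det(y-e-tX)$ with $1\le j\le m$ and
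> $$\mu_{j+1}+\dots+\mu_m\le a<\mu_j+\dots+\mu_m. \tag{8.1}$$
> These are the initial terms at $e$ of the coefficients of the characteristic polynomial. They freely generate the algebra of polynomial functions on $\mathfrak{gl}_d/[e,\mathfrak{gl}_d]$ that are invariant under the centralizer of $e$ in $GL_d$.

Put $K=\ker Z$. By hypothesis $V=K\oplus W$, and this sum is orthogonal in the twisted cases. The matrix $Z_0$ is invertible, so $Z$ is not exceptional. Write $G(K)$ for the group of the same type as $G$ attached to $K$, and similarly for other subspaces. Then $\mathfrak s=\operatorname{End}K$ and $G_Z=G(K)\times G_0$, where $G_0$ is the centralizer of $Z_0$ in $G(W)$. Let $\mathfrak z_0=\operatorname{Lie}G_0$.

The $K$-block of $\mathsf S(u)$ satisfies the relations of the (twisted) Yangian $\mathsf Y(K)$, and $G_0$ fixes it. By Lemma 2.1, $\mathsf D(Z)=U(\mathfrak z_0)\otimes\mathsf Y(K)$. By (F2), $G(K)$ fixes the centre of $\mathsf Y(K)$. So, by Theorem B, the $G_Z$-invariants in the centre of $\mathsf C(Z)$ form the algebra
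$$\mathsf B'=U(\mathfrak z_0)^{G_0}\otimes\operatorname{Centre}(\mathsf Y(K))\otimes\mathbb C[\mathsf b_{i,r}:(i,r)\text{ admissible}].$$
By Lemma 2.2, $\mathsf B(Z)\subset\mathsf B'$. We show that $\operatorname{gr}\mathsf B'\subset\operatorname{gr}\mathsf B(Z)$.

The third factor lies in $\mathsf B(Z)$. By (F2), the associated graded algebra of the second is generated by the coefficients of $\det S_K(t)$, where $S_K$ is the $K$-block of $S$. These lie in $\operatorname{gr}\mathsf B(Z)$, because $\chi(0,t)=\det(-Z_0)\det S_K(t)$.

The first factor has associated graded algebra $S(\mathfrak z_0)^{G_0}$. Let $\psi_j(x)$ be the coefficient of $t^j$ in $\det(x-L)$. Its coefficients are symbols of coefficients of the $\sigma_k$, so they lie in $\operatorname{gr}\mathsf B(Z)$. The expansion and conjugation arguments of Lemma 4.1 show that $\Delta_j\mid\psi_j$, and that $\psi_j$ modulo $\Delta_{j-1}$ depends only on $L^{(1)}$ modulo $[Z_0,\operatorname{End}W]$.

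To compute this residue we may therefore take $L=Z_0+t\bigoplus_zX_z$, where $X_z$ is the diagonal block of $L^{(1)}$ on the generalized eigenspace $W_z$. Put $y=x-z$ and $e=(Z-z)|_{W_z}$. Modulo $y^{\mu_j+\dots+\mu_m}$, the polynomial $\psi_j$ is a fixed unit of $\mathbb C[[y]]$ times the coefficient of $t^j$ in $\det(y-e-tX_z)$. Hence $\operatorname{gr}\mathsf B(Z)$ contains all the coefficients (8.1), evaluated at $X_z$. Here $X_z=-Z\,S^{(1)}_z$, where $S^{(1)}_z$ is the $W_z$-block of $S^{(1)}$.

* In the untwisted case, and for $\kappa=-1$, the group $G_0$ is the product of the centralizers of the operators $e$ in $GL(W_z)$. For $\kappa=-1$ we take one $z$ from each pair $\pm z$. The maps $S^{(1)}\mapsto X_z$ identify $\mathfrak z_0^*$ equivariantly with $\bigoplus_z\mathfrak{gl}(W_z)/[e,\mathfrak{gl}(W_z)]$. By the quoted theorem, our elements freely generate $S(\mathfrak z_0)^{G_0}$.
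* For $\kappa=1$, we have $e=0$ and $G_0=\prod_zG(W_z)$. Up to nonzero factors, our elements are the coefficients of the characteristic polynomials of the $S_z^{(1)}$. Those of even degree freely generate the adjoint invariants of these full orthogonal or symplectic groups.

Thus $\mathsf B(Z)=\mathsf B'$, and each of its three factors is a polynomial algebra.

If $Z$ is invertible, then $K=0$, and Theorem B gives $\mathsf C(Z)^{G_Z}=\mathsf B'=\mathsf B(Z)$. So $\mathsf B(Z)$ is its own centralizer in $\mathsf Y^{G_Z}$. ∎
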